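\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\KL}[2]{d_{KL}\left(#1,#2\right)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GW}{\mathbf{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}_h}
\newcommand{\hnu}{\widehat{\nu}_h}
\newcommand{\hf}{\widehat{f}_h}
\newcommand{\hu}{\widehat{u}_h}
\newcommand{\tmu}{\widetilde{\mu}_h}
\newcommand{\tnu}{\widetilde{\nu}_h}
\newcommand{\tu}{\widetilde{u}_h}
\DeclareMathOperator{\pen}{pen}

\title{The exact threshold for estimation\\in spinal-structured trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
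\maketitle

\begin{abstract}
A spinal-structured tree is a Galton-Watson tree with birth distribution $\mu$ in which one hidden infinite lineage, the spine, reproduces according to another distribution $\nu$. For bounded numbers of children, Aza\"is and Henry proved that their Ugly Duckling method is consistent under a sufficient condition on the growth rate. We find the exact condition. It compares $I=\KL{\nu}{\mu}$ with $H=\sum_k\nu(k)\log k$. If $I>H$, the number of spine nodes missed by the Ugly Duckling is tight, and the resulting estimator is asymptotically normal. If $I=H$, the estimator is still consistent, but in the supercritical regime the recovered fraction of the spine converges to the arcsine law, and no method does better. If $I<H$, consistent estimation is impossible. With a penalized estimator, the same threshold holds for unbounded birth distributions. The equality case then remains solvable when $\nu$ has a finite mean, and no moment of lower order is enough.
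\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Let $\mu$ be a probability distribution on $\mathbb{N}=\{0,1,\dots\}$, and let $f:\mathbb{N}\to\mathbb{R}_+$ be such that $f(0)=0$ and $\nu=f\mu$ is a probability distribution. The spinal-structured tree $T$ of Aza\"is and Henry \cite{AH} is an ordered tree grown from a special root, with independent reproductions, by two rules:
\begin{itemize}
\item A normal node has a $\mu$-distributed number of children, all normal.
\item A special node has a $\nu$-distributed number of children. One of them, chosen uniformly, is special, and the others are normal.
\end{itemize}
The special nodes $w_0,w_1,\dots$ form the spine $\mathcal{S}$. We write $m(p)$ for the mean of a distribution $p$, and $\B p(k)=kp(k)/m(p)$ for its size-biased version. When $m(\mu)\leq1$ and $\nu=\B\mu$, $T$ is Kesten's tree \cite{Kesten}.

A node $v$ has depth $|v|$ and $k_v$ children, and $\A(v)$ denotes the set of its strict ancestors. The observation $T_h$ consists of the nodes of depth less than $h$, together with their numbers of children. Types are not observed. The problem is to estimate $\mu$, $\nu$ (or equivalently $f$) and $\mathcal{S}$ from $T_h$.

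Let $\GW$ be the law of the Galton-Watson tree with birth distribution $\mu$. For a possible observation $t$ and a node $u$ of depth $h$, the two rules give
\begin{equation}\label{eq:lik}
\PP(T_h=t,\ w_h=u)=\GW(T_h=t)\prod_{v\in\A(u)}\frac{f(k_v)}{k_v}.
\end{equation}
Along the true spine, the logarithm of this product is a random walk with drift $I-H$, where
\[
I=\KL{\nu}{\mu}=\sum_{k\geq1}\nu(k)\log f(k),\qquad H=\sum_{k\geq1}\nu(k)\log k,
\]
and $d_{KL}$ is the Kullback-Leibler divergence. Thus $I$ is the information brought by one special node, and $H$ is the entropy of the choice of its special child. When $m(\mu)$ and $H$ are finite,
\begin{equation}\label{eq:drift}
I-H=\KL{\nu}{\B\mu}-\log m(\mu).
\end{equation}

\subsection{Motivation}

Spinal-structured trees were introduced as a test case for inference in multi-type branching processes with hidden types. The main theorem of \cite[Section~3.4]{AH} assumes bounded numbers of children and
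\begin{equation}\label{eq:AH}
\log m(\mu)<\mathfrak{D}(\B\mu,\nu),
\end{equation}
for a divergence $\mathfrak{D}$ defined by a variational problem. It states that $\mu$ and $f$ are then estimated consistently, and that all but $o(h)$ nodes of the spine are found. To our knowledge this is the best result available. It leaves open whether \eqref{eq:AH} is necessary and whether boundedness can be dropped. In addition, the test for Kesten's tree in \cite[Section~7.2]{AH} rests on a central limit theorem that is conjectured there from simulations.

More is known about detection when the parameters are given. The sum over $u$ of the product in \eqref{eq:lik} is the additive martingale of a branching random walk. The fact that its uniform integrability is governed by the sign of $I-H$ is Biggins' theorem \cite{Biggins}, and our treatment of the case $I<H$ follows the proof of Lyons \cite{Lyons}, which builds on \cite{LPP}. Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ} found the corresponding threshold for detecting a path of shifted Gaussian variables in a binary tree. They settle the equality case through the oscillations of a centered random walk, as we do. Arratia, Goldstein and Kochman \cite[Section~7]{AGK} study whether the spine can be identified from the whole tree when $\nu=\B\mu$.

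Estimation asks for more than detection, because one procedure has to work for all parameters at once. Theorem~\ref{thm:sharp} below shows that the difference is real when $I=H$.

\subsection{Aim of the paper}

We show that the threshold for estimation is $I=H$, and we describe what happens on it. Two sets of assumptions are used.
\begin{itemize}
\item[(A)] $f(k)>0$ for all $k\geq1$, and $\mu(\{0,1\})<1$.
\item[(B)] The support of $\mu$ is $\{0,\dots,N\}$ for some $N\geq2$.
\end{itemize}
Assumption (A) is in force throughout. Its second part only excludes the tree reduced to its spine. Together, (A) and (B) are the setting of \cite{AH}. Our results are the following.
\begin{enumerate}
\item Under (B), the estimator of \cite{AH}, unchanged, is consistent if and only if $I\geq H$. We obtain its limit law when $I>H$, and we determine how much of the spine can be recovered (Theorem~\ref{thm:bounded}).
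\item Without (B), a penalized estimator is consistent when $I>H$, and also when $I=H$ and $m(\nu)<\infty$. Estimation is impossible when $I<H$ (Theorem~\ref{thm:general}).
\item The condition $m(\nu)<\infty$ cannot be weakened to a moment of any order less than $1$ (Theorem~\ref{thm:sharp}).
\end{enumerate}
The proof in \cite{AH} averages the number of competing lineages over the fluctuations of the spine, and this average can be dominated by atypical spines. We bound the competitors and the spine separately, and combine the two bounds with an exact identity for the score of a concatenated lineage.

Section~\ref{s:scores} introduces this score. Section~\ref{s:results} defines the estimators and states the theorems, and Section~\ref{s:dev} gives the deviation bounds used in the proofs. The cases $I>H$, $I<H$ and $I=H$ are treated in Sections~\ref{s:above}, \ref{s:below} and~\ref{s:equal}. Section~\ref{s:test} derives a test for Kesten's tree. Two standard lemmas are proved in Appendix~\ref{app}.

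\section{Scores of lineages}\label{s:scores}

A \emph{count vector} is a finitely supported family $c=(c_k)$ of non-negative integers, indexed by the support $\{k\geq1:\mu(k)>0\}$ of $\nu$. We set $|c|=\sum_kc_k$ and $\overline{c}=c/|c|$. The count vector $c(u)$ of a node $u$ records how many nodes of $\A(u)$ have $k$ children, for each $k$. For a function $\lambda$ that is positive on the support of $c$, the \emph{score} of $c$ is
\[
\Phi_\lambda(c)=\sum_kc_k\log\frac{\overline{c}(k)}{k\lambda(k)}.
\]
Terms with a zero coefficient are always taken to be zero. We also set
\[
\ell(k)=\log\frac{f(k)}{k},\qquad L(c)=\sum_kc_k\ell(k),\qquad\Lambda(c)=|c|\,\KL{\overline{c}}{\nu},
\]
so that $\Phi_\mu=L+\Lambda$. Expanding the logarithms gives, for two count vectors $a$ and $b$,
\begin{equation}\label{eq:concat}
\Phi_\lambda(a+b)=\Phi_\lambda(a)+\Phi_\lambda(b)-J(a,b),
\end{equation}
where the defect $J$ does not depend on $\lambda$ and has the two expressions
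\begin{equation}\label{eq:J}
J(a,b)=|a|\,\KL{\overline{a}}{\overline{a+b}}+|b|\,\KL{\overline{b}}{\overline{a+b}}=\Lambda(a)+\Lambda(b)-\Lambda(a+b).
\end{equation}
In particular, $0\leq J(a,b)\leq\Lambda(a)+\Lambda(b)$.

For $n\geq1$, let $X_n$ be the number of children of $w_{n-1}$. The $X_n$ are independent with law $\nu$, and
\[
S_n=L(c(w_n))=\ell(X_1)+\dots+\ell(X_n)
\]
is the random walk mentioned in the introduction. Note that $\EE[e^{-\ell(X_1)}]=m(\mu)$. Given the spine and the $X_n$, the $X_n-1$ siblings of each $w_n$ are the roots of independent Galton-Watson trees, which we call the \emph{grafted trees}.

Let $R(u)=\#(\A(u)\cap\mathcal{S})$. The count vector of $u$ splits as
\[
c(u)=c(w_{R(u)})+b(u),
\]
where $b(u)$ counts the normal nodes of $\A(u)$. If $u$ is special, then $b(u)=0$. Otherwise $u$ lies in the grafted tree of a sibling of $w_{R(u)}$, and $b(u)$ is its count vector in that tree.

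The next bounds combine the many-to-one formula \cite{LPP} with the method of types \cite{Csiszar}. Both tools are also used in \cite{AH}.

\begin{lem}\label{lem:types}
For every count vector $c$,
\[
\EE_{\GW}\big[\#\{u:c(u)=c\}\big]\leq e^{-\Phi_\mu(c)}\qquad\text{and}\qquad\PP\big(c(w_{|c|})=c\big)\leq e^{-\Lambda(c)}.
\]
\end{lem}

\begin{proof}
Under $\GW$, the expected number of nodes whose ancestors have successively $k_1,\dots,k_n$ children is $\prod_ik_i\mu(k_i)$. The probability of this sequence along the spine is $\prod_i\nu(k_i)$. Each sequence with count vector $c$ has probability $\prod_k\overline{c}(k)^{c_k}$ under $\overline{c}^{\,\otimes|c|}$, so there are at most $\prod_k\overline{c}(k)^{-c_k}$ such sequences.
\end{proof}

\section{Ugly Duckling, with and without penalty}\label{s:results}

Let $M_h=\#T_h-h$ be the number of observed normal nodes. It is known to the statistician. In the definitions below, ties are broken by any fixed rule. The denominators are positive for large $h$, and the estimators may be given arbitrary values before that.

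\subsection{Bounded numbers of children}

Under (B), the procedure of \cite{AH} has three steps.
\begin{enumerate}
\item Let $\hmu$ be the empirical distribution of $(k_v)_{v\in T_h}$.
\item Let $\hu$ maximize $\KL{\overline{c(u)}}{\B\hmu}$ among the nodes of depth $h$. The lineage $\A(\hu)$ is the Ugly Duckling.
\item Let $\hnu=\overline{c(\hu)}$, let $\hmu^\star$ be the empirical distribution of $(k_v)_{v\in T_h\setminus\A(\hu)}$, and let $\hf=\hnu/\hmu^\star$.
\end{enumerate}
For a distribution $\lambda$ we have $\Phi_\lambda(c)=|c|\,(\KL{\overline{c}}{\B\lambda}-\log m(\lambda))$. Hence $\hu$ maximizes $\Phi_{\hmu}(c(u))$ over $|u|=h$. We write $R_h=R(\hu)$ for the number of special nodes recovered.

\subsection{Unbounded numbers of children}

Without (B), there may be infinitely many count vectors of each size. We therefore charge each of them a penalty,
\[
\pen(c)=\min\Bigg\{3\sqrt{\sum_kkc_k}\,,\ \ 2\sum_{k:\,c_k>0}\log(kc_k)\Bigg\}.
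\]
This is a minimum description length penalty in the sense of \cite{BC}. Its first term comes from counting integer partitions, a device used for universal coding in \cite{OSZ}. The function $\pen$ is non-decreasing in each coordinate, and
\begin{equation}\label{eq:kraft}
\sum_ce^{-\pen(c)}\leq\sum_{n\geq0}e^{(\pi\sqrt{2/3}-3)\sqrt{n}}+\prod_{k\geq1}\Big(1+\frac{\pi^2}{6k^2}\Big)<\infty,
\end{equation}
because an integer $n$ has at most $e^{\pi\sqrt{2n/3}}$ partitions \cite[Theorem~14.5]{Apostol}.

The most recent common ancestor of the nodes of depth $h$ can be read from $T_h$, and it is special. We denote it by $w_{K_h}$. The penalized procedure is the following.
\begin{enumerate}
\item Estimate $\mu$ from above by
\[
\tmu(k)=\frac{\#\{v\in T_h\setminus\A(w_{K_h}):k_v=k\}}{M_h}+M_h^{-1/3}.
\]
\item Let $\tu$ maximize
\[
\Psi_h(u)=\Phi_{\tmu}(c(u))-\pen(c(u))
\]
among the nodes $u$ of the subtree rooted at $w_{K_h}$ such that $1\leq|u|\leq h$.
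\item Let $\tnu=\overline{c(\tu)}$, and estimate $f$ by $\tnu/\tmu$.
\end{enumerate}
The selected lineage is allowed to stop before generation $h$. This matters when $I=H$.

\subsection{Theoretical results}

By a \emph{spine estimator} we mean any node $u_h$ of depth at most $h$ chosen as a function of $T_h$. It may depend on the true $\mu$ and $\nu$, and its quality is measured by $R(u_h)$. We set
\[
\kappa=\frac{\max(1-m(\mu),0)}{m(\nu)-1}\in[0,\infty).
\]
The letters $C$ and $\eta$ denote positive constants, independent of $h$ and $n$, which may change from line to line.

\begin{thm}\label{thm:bounded}
Assume (B). Then $\hmu^\star\to\mu$ almost surely. Moreover, $\hf\to f$ almost surely if and only if
\[
\log m(\mu)\leq\KL{\nu}{\B\mu},
\]
that is, if and only if $I\geq H$. More precisely:
\begin{enumerate}
\item[(i)] If $I>H$, then $\PP(h-R_h\geq n)\leq Ce^{-\eta n}$ for all $h$ and $n$. In particular, $h-R_h=O(\log h)$ almost surely. The vector $\sqrt{h}\,(\hf(k)-f(k))_{1\leq k\leq N}$ converges in law to a centered Gaussian vector with covariance
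\[
\Sigma(k,l)=f(k)f(l)\left[\mathbf{1}_{k=l}\Big(\frac{1}{\nu(k)}+\frac{\kappa}{\mu(k)}\Big)-1-\kappa\right].
\]
\item[(ii)] Suppose that $I=H$, and let $t\in(0,1)$. If $m(\mu)>1$, then
\[
\PP(R_h\leq th)\xrightarrow[h\to\infty]{}\frac{2}{\pi}\arcsin\sqrt{t},
\]
and $\PP(R(u_h)>R_h+\ee h)\to0$ for all $\ee>0$ and all spine estimators $u_h$. Otherwise $m(\mu)=1$, $\nu=\B\mu$, and
\[
\sup_{u_h}\PP(R(u_h)>th)\xrightarrow[h\to\infty]{}\frac{1-t}{t}\log\frac{1}{1-t}<1.
\]
\item[(iii)] If $I<H$, then $\KL{\hnu}{\B\mu}\to\log m(\mu)>\KL{\nu}{\B\mu}$ almost surely.
\end{enumerate}
\end{thm}

\begin{rem}
The divergence $\mathfrak{D}(p,q)$ of \cite{AH} is an infimum of $\KL{x}{p}+\KL{y}{q}+\delta\KL{z}{q}$, under a constraint that holds whenever $x=y$. Taking $\delta=0$ and $x=y\propto\sqrt{pq}$, and then applying Jensen's inequality, we get
\[
\mathfrak{D}(\B\mu,\nu)\leq-2\log\sum_k\sqrt{\B\mu(k)\nu(k)}<\KL{\nu}{\B\mu}\qquad\text{if }\nu\neq\B\mu.
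\]
So \eqref{eq:AH} is contained in case (i). For $\mu=(0.1,0.4,0.5)$ and $\nu=(0,0.75,0.25)$, we have $\mathfrak{D}<0.25$, $\log m(\mu)\approx0.34$ and $\KL{\nu}{\B\mu}\approx0.46$. This pair satisfies (i) but not \eqref{eq:AH}.
\end{rem}

\begin{thm}\label{thm:general}
Under (A) alone, $\tmu\to\mu$ uniformly, almost surely. In addition:
\begin{enumerate}
\item[(i)] If $I>H$, then $\|\tnu-\nu\|_1\to0$ and $R(\tu)/h\to1$ almost surely.
\item[(ii)] If $I=H$ and $m(\nu)<\infty$, then $\|\tnu-\nu\|_1\to0$ almost surely.
\item[(iii)] If $I<H$, then $m(\mu)>1$, and the law of $T$ without its types is equivalent to $\GW(\,\cdot\mid T\text{ is infinite})$. Consequently, even if $\mu$ is known, a sequence of estimators of $\nu$ converges in probability to the true value for at most one $\nu$ satisfying (A) and $I<H$. Furthermore,
\[
\sup_h\,\sup_{u_h}\PP(R(u_h)>n)\xrightarrow[n\to\infty]{}0.
\]
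\end{enumerate}
\end{thm}

Here $m(\mu)$ may be infinite, as may $I$ in (i) and $H$ in (iii). Under (B), the two theorems show that some method recovers all but $o(h)$ nodes of the spine if and only if $I>H$. The next result shows that the order of the moment in Theorem~\ref{thm:general}(ii) is optimal.

\begin{thm}\label{thm:sharp}
For every $\gamma\in(0,1)$, there is a distribution $\mu$ with support $\mathbb{N}$ and finite mean that has the following property. No sequence of estimators converges in probability to $\nu(1)$ for all the $\nu$ satisfying (A), $I=H$ and $\sum_kk^\gamma\nu(k)<\infty$.
\end{thm}

We do not classify the families with $I=H$ and $m(\nu)=\infty$ on which estimation remains possible. Proposition~\ref{prop:burst} treats one of them, namely $m(\mu)<\infty=H$.

\section{On the deviations of normal samples and lineages}\label{s:dev}

We construct $T$ by giving $\xi_j$ children to the $j$th normal node in breadth-first order, where $(\xi_j)$ is an i.i.d.\ sequence with law $\mu$, independent of $(X_n)$. The empirical distribution $\mu_h^\circ$ of the observed normal nodes is then that of $\xi_1,\dots,\xi_{M_h}$.

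\begin{lem}\label{lem:normal}
Almost surely, $h/M_h\to\kappa$, $(h-K_h)/M_h\to0$, and $\|\mu_h^\circ-\mu\|_\infty\leq M_h^{-1/3}$ for large $h$. Under (B), we also have:
\begin{itemize}
\item If $m(\mu)\geq1$ and $\ee>0$, then $\PP(\|\hmu-\mu\|_\infty>\ee)\leq Ce^{-\eta h}$, with constants depending on $\ee$.
\item If $m(\mu)>1$, then $h\|\hmu-\mu\|_\infty\to0$ almost surely.
\end{itemize}
\end{lem}

\begin{proof}
See Appendix~\ref{app:normal}.
\end{proof}

The set $T_h\setminus\A(w_{K_h})$ contains all the observed normal nodes and $h-K_h$ special ones. Hence, almost surely,
\begin{equation}\label{eq:upper}
\tmu\geq\mu\ \text{ for large $h$},\qquad\|\tmu-\mu\|_\infty\to0.
\end{equation}
Under (B), we have in the same way
\begin{equation}\label{eq:close}
\|\hmu^\star-\mu_h^\circ\|_\infty\leq\frac{h-R_h}{M_h},\qquad\big\|\hnu-\overline{c(w_h)}\big\|_\infty\leq\frac{h-R_h}{h}.
\end{equation}
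Since $R_h\geq K_h$, this proves the assertions on $\mu$ in Theorems~\ref{thm:bounded} and~\ref{thm:general}. It also shows that $\hf\to f$ is equivalent to $\hnu\to\nu$.

The next lemma controls all the lineages of the infinite tree at once.

\begin{lem}\label{lem:uniform}
There is an almost surely finite random variable $\Gamma\geq0$ such that, with $e_r=\log X_r+2\log r+\Gamma$,
\begin{align*}
\Phi_\mu(b(u))&\leq\pen(b(u))+e_{R(u)}&&\text{for all }u\neq w_0,\\
\Lambda(c(w_n)-c(w_r))&\leq\pen(c(w_n))+2\log(r+1)+\Gamma&&\text{for all }0\leq r\leq n.
\end{align*}
If $H<\infty$, then $\max_{r\leq n}e_r=o(n)$ and $\pen(c(w_n))=o(n)$ almost surely.
\end{lem}

\begin{proof}
Write $s_{r,n}=c(w_n)-c(w_r)$, and define $\Gamma$ by
\[
e^\Gamma=\sum_{u\text{ normal}}\frac{e^{\Phi_\mu(b(u))-\pen(b(u))}}{R(u)^2X_{R(u)}}+\sum_{0\leq r\leq n}\frac{e^{\Lambda(s_{r,n})-\pen(s_{r,n})}}{(r+1)^2}.
\]
The term $r=n=0$ equals $1$, so $\Gamma\geq0$. The normal nodes with $R(u)=r$ form $X_r-1$ Galton-Watson trees, and $s_{r,n}$ has the law of $c(w_{n-r})$. By Lemma~\ref{lem:types}, each of the two series has expectation at most $\frac{\pi^2}{6}\sum_ce^{-\pen(c)}$, which is finite by \eqref{eq:kraft}. Each term is at most $e^\Gamma$, and this gives the two inequalities.

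If $H<\infty$, then $\log X_n=o(n)$ almost surely, whence the claim on $e_r$. Moreover, $\log(kc_k)\leq c_k(1+\log k)$, so that for every integer $A\geq1$,
\[
\pen(c(w_n))\leq2A\log(An)+2\sum_{i\leq n}(1+\log X_i)\mathbf{1}_{X_i>A}.
\]
We divide by $n$, apply the law of large numbers, and let $A\to\infty$.
\end{proof}

Under (B), $\pen(c)\leq2N\log(Nh)$ when $|c|\leq h$. Lemma~\ref{lem:uniform} then shows that almost surely, for large $h$,
\begin{equation}\label{eq:log}
\max_{|u|=h}\Phi_\mu(b(u))\leq C\log h,\qquad\max_{n\leq h}\Lambda(c(w_n))\leq C\log h.
\end{equation}
If moreover $m(\mu)>1$, the last point of Lemma~\ref{lem:normal} shows that almost surely, for large $h$, $|\Phi_{\hmu}(c)-\Phi_\mu(c)|\leq1$ whenever $|c|=h$. Therefore
\begin{equation}\label{eq:plugin}
\Phi_\mu(c(\hu))\geq\max_{|u|=h}\Phi_\mu(c(u))-2.
\end{equation}

We finally record the basic inequality for the penalized estimator. Let $r=R(\tu)$, $a=c(w_r)$ and $b=b(\tu)$. For large $h$, \eqref{eq:upper} and Lemma~\ref{lem:uniform} give $\Phi_{\tmu}(b)\leq\Phi_\mu(b)\leq\pen(a+b)+e_r$. By \eqref{eq:concat} and \eqref{eq:J},
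\begin{equation}\label{eq:master}
\Psi_h(\tu)\leq\Phi_{\tmu}(a)+e_r-r\,\KL{\overline{a}}{\tnu}.
\end{equation}

\section{Proofs in the case $I>H$}\label{s:above}

\subsection{Spine recovery and limit law under (B)}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(i)]
\textbf{Step 1: the number of missed nodes.}
Fix $1\leq n<h$ and let $r=h-n$. It suffices to prove that $\PP(R_h=r)\leq Ce^{-\eta n}$. On this event, a sibling of $w_r$ has descendants $n$ generations later. The probability of this is at most $Nm(\mu)^n$, which settles the case $m(\mu)<1$.

Suppose that $m(\mu)\geq1$. Let $\ee=(I-H)/6$, $a=c(w_r)$ and $s=c(w_h)-a$. We claim that each of the following events has probability at least $1-Ce^{-\eta n}$:
\begin{enumerate}
\item[(a)] $|\log(\hmu(k)/\mu(k))|\leq\ee$ for $1\leq k\leq N$;
\item[(b)] $\Phi_\mu(b(u))\leq\ee n$ for all $u$ with $|u|=h$ and $R(u)=r$;
\item[(c)] $L(s)\geq5\ee n$;
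\item[(d)] $\Lambda(a+s)\geq\Lambda(a)-\ee n$.
\end{enumerate}
For (a) this follows from Lemma~\ref{lem:normal}, and for (c) from Hoeffding's inequality. There are at most $(n+1)^N$ count vectors of size at most $n$. So by Lemma~\ref{lem:types}, (b) fails with probability at most $N(n+1)^Ne^{-\ee n}$.

For (d), suppose first that $r\leq n$. If (d) fails, then $\Lambda(a)>\ee n$, which has probability at most $(n+1)^Ne^{-\ee n}$ by Lemma~\ref{lem:types}. Suppose now that $r>n$. By Hoeffding's inequality, $\overline{a}\geq e^{-\ee}\nu$ with probability at least $1-Ce^{-\eta r}$. On this event, since $\KL{\overline{a+s}}{\overline{a}}\geq0$,
\[
\Lambda(a+s)\geq\sum_k(a_k+s_k)\log\frac{\overline{a}(k)}{\nu(k)}\geq\Lambda(a)-\ee n.
\]
This proves the claim.

Assume (a)--(d), and let $u$ satisfy $|u|=h$ and $R(u)=r$. Then
\[
\Phi_\mu(a+s)=L(a)+L(s)+\Lambda(a+s)\geq\Phi_\mu(a)+4\ee n,
\]
whereas $\Phi_\mu(a+b(u))\leq\Phi_\mu(a)+\ee n$ by \eqref{eq:concat}. The difference $\Phi_{\hmu}(c)-\Phi_\mu(c)=\sum_kc_k\log(\mu(k)/\hmu(k))$ is linear in $c$, so the contribution of $a$ cancels when we compare the two lineages. By (a), we get
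\[
\Phi_{\hmu}(c(w_h))-\Phi_{\hmu}(c(u))\geq3\ee n-2\ee n>0.
\]
Hence $R_h\neq r$, which proves the tail bound. The Borel-Cantelli lemma gives $h-R_h=O(\log h)$ almost surely, and \eqref{eq:close} gives $\hnu\to\nu$.

\medskip\noindent
\textbf{Step 2: the central limit theorem.}
By \eqref{eq:close} and Step 1, we may replace $(\hnu,\hmu^\star)$ by $(\overline{c(w_h)},\mu_h^\circ)$. Let $V_p$ be the matrix with entries $p(k)\mathbf{1}_{k=l}-p(k)p(l)$. Then $\sqrt{h}\,(\overline{c(w_h)}-\nu)$ converges in law to $\mathcal{N}(0,V_\nu)$.

If $\kappa>0$, then $M_h\sim h/\kappa$. By Kolmogorov's maximal inequality, $\mu_h^\circ$ differs from the empirical distribution of $\xi_1,\dots,\xi_{\lfloor h/\kappa\rfloor}$ by $o(h^{-1/2})$ in probability. The latter is independent of $(X_n)$. Hence $\sqrt{h}\,(\mu_h^\circ-\mu)$ converges, jointly with the previous vector, to an independent $\mathcal{N}(0,\kappa V_\mu)$.

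If $\kappa=0$, we apply Doob's inequality to the reversed martingale of empirical means. It gives
\[
\EE\bigg[\sup_{j\geq Ah}\Big(\frac{1}{j}\sum_{i\leq j}\mathbf{1}_{\xi_i=k}-\mu(k)\Big)^2\bigg]\leq\frac{1}{Ah}.
\]
Since $\PP(M_h\geq Ah)\to1$ for every $A$, we get $\sqrt{h}\,(\mu_h^\circ-\mu)\to0$ in probability. In both cases, the delta method applied to $\hf=\hnu/\hmu^\star$ yields $\Sigma$.
\end{proof}

\subsection{Spine recovery without (B)}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Here $H<\infty$. Let $r=R(\tu)$, $a=c(w_r)$ and $s=c(w_h)-a$. By \eqref{eq:J} and Lemma~\ref{lem:uniform}, $J(a,s)\leq\Lambda(a)+\Lambda(s)=o(h)$ and $\pen(c(w_h))=o(h)$. Thus
\[
\Psi_h(w_h)=\Phi_{\tmu}(a)+\Phi_{\tmu}(s)-o(h).
\]
Since $\Psi_h(w_h)\leq\Psi_h(\tu)$, inequality \eqref{eq:master} gives
\begin{equation}\label{eq:tail}
\Phi_{\tmu}(s)\leq o(h)\qquad\text{almost surely.}
\end{equation}

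Suppose that $|s|=h-r\geq\ee h$ along a subsequence. For a $\nu$-integrable function $\varphi$, the law of large numbers gives $\max_{n\leq h}|\sum_{i\leq n}\varphi(X_i)-n\EE\varphi(X_1)|=o(h)$. Hence, along the subsequence, $\overline{s}(k)\to\nu(k)$ for every $k$, and $\sum_k\overline{s}(k)\log k\to H$.

For large $h$ we have $\tmu\leq2$. The inequality $x\log(x/y)\geq-y$ then gives
\[
\overline{s}(k)\log\frac{\overline{s}(k)}{k\tmu(k)}\geq\overline{s}(k)\log\frac{\overline{s}(k)}{2k^{-2}}-3\overline{s}(k)\log k\geq-\frac{2}{k^2}-3\overline{s}(k)\log k.
\]
We use this bound for $k>A$, and \eqref{eq:upper} for $k\leq A$. Along the subsequence,
\[
\liminf\frac{\Phi_{\tmu}(s)}{|s|}\geq\sum_{k\leq A}\nu(k)\ell(k)-\frac{2}{A}-3\sum_{k>A}\nu(k)\log k.
\]
The right-hand side tends to $I-H\in(0,\infty]$ as $A\to\infty$, which contradicts \eqref{eq:tail}. So $r/h\to1$. Finally, $\|\tnu-\overline{a}\|_1\leq2(h-r)/r$, and $\|\overline{a}-\nu\|_1\to0$ by the law of large numbers and Scheff\'e's lemma.
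\end{proof}

\section{Proofs in the case $I<H$}\label{s:below}

\subsection{The likelihood ratio}

In view of Theorem~\ref{thm:sharp}, we let $f$ be random in this subsection. The distribution $\mu$ is fixed, $f$ is drawn from a prior $\rho$, and $T$ is then generated with parameters $(\mu,f)$. For $|v|\leq h$, set
\[
g(u)=\int\prod_{y\in\A(u)}\frac{f'(k_y)}{k_y}\,\rho(df'),\qquad W_h[v]=\sum_{|u|=h,\ v\in\A(u)\cup\{u\}}g(u),
\]
and let $W_h$ be the value of $W_h[v]$ at the root. When $f$ is deterministic, $g(u)=e^{L(c(u))}$. By \eqref{eq:lik}, for $|v|=n\leq h$,
\begin{equation}\label{eq:post}
\PP(T_h=t,\ w_n=v)=\GW(T_h=t)\,W_h[v](t).
\end{equation}
In particular, $W_h$ is the density of the law of $T_h$ with respect to $\GW$, and so it is a $\GW$-martingale. The following lemma is the argument of \cite{Lyons}, applied to a mixture. We put $X_0=1$ and let $\mathcal{G}$ be generated by $f$, the spine and the $X_n$.

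\begin{lem}\label{lem:lr}
\begin{enumerate}
\item[(a)] For $n\leq h$, $\EE\big[W_h[w_n]\mid\mathcal{G}\big]\leq\sum_{j=n}^hX_j\,g(w_j)$.
\item[(b)] If $\sum_jX_j\,g(w_j)<\infty$ almost surely, then the law of $T$ is absolutely continuous with respect to $\GW$.
\item[(c)] Suppose that the law of $T$ is absolutely continuous with respect to $\GW$, and that for each $k\geq1$, $f(k)$ lies $\rho$-almost surely between two positive constants. Then this law is equivalent to $\GW(\,\cdot\mid T\text{ is infinite})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $y$ be a sibling of $w_j$. Since $\sum_{k\geq1}k\mu(k)\cdot f'(k)/k=1$ for every $f'$, we have $\EE[W_h[y]\mid\mathcal{G}]=g(y)=g(w_j)$. The conditional expectation in (a) therefore equals $g(w_h)+\sum_{j=n+1}^h(X_j-1)g(w_j)$.

(b) By (a) and the conditional Markov inequality, $(W_h)$ is tight under $\PP$. Since $\EE_{\GW}[W_h\mathbf{1}_{W_h>x}]=\PP(W_h>x)$, the martingale is uniformly integrable under $\GW$. Its limit $W_\infty$ is then a density of the law of $T$.

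(c) The density is again $W_\infty=\lim W_h$. Given the number of children of the root, $W_h$ lies within constant factors of the sum of the variables $W_{h-1}$ computed in their subtrees. So $W_\infty$ vanishes if and only if it vanishes in each of these subtrees. Thus $q=\GW(W_\infty=0)$ solves $q=\sum_k\mu(k)q^k$. As $q<1$, it is the extinction probability. Since $W_\infty=0$ on finite trees, $W_\infty>0$ for $\GW$-almost every infinite tree.
\end{proof}

\subsection{Impossibility of estimation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
Here $I<\infty$, so $\log f(X_1)$ is integrable. Jensen's inequality gives $m(\mu)\geq e^{H-I}>1$. Almost surely, $\log f(X_j)=o(j)$ and $S_j/j\to I-H\in[-\infty,0)$. Hence
\[
\sum_{j\geq1}X_je^{S_j}=\sum_{j\geq1}f(X_j)e^{S_{j-1}}<\infty,
\]
and Lemma~\ref{lem:lr} gives the equivalence. Limits in probability are the same under equivalent measures, which proves the assertion on the estimation of $\nu$.

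The event $\{R(u_h)>n\}$ means that $\A(u_h)$ contains a node of depth $n$ and that this node is $w_n$. By \eqref{eq:post}, $\PP(R(u_h)>n,\ W_h[w_n]\leq\delta)\leq\delta$. With Lemma~\ref{lem:lr}(a), we obtain
\[
\PP(R(u_h)>n)\leq\delta+\EE\bigg[\min\Big(1,\ \delta^{-1}\sum_{j\geq n}X_je^{S_j}\Big)\bigg].
\]
This bound depends on neither $h$ nor $u_h$. We let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(iii)]
By \eqref{eq:concat} and \eqref{eq:log}, $\Phi_\mu(c(\hu))\leq\sup_nS_n+C\log h$ for large $h$, and $\sup_nS_n<\infty$. Dividing by $h$ gives $\limsup\KL{\hnu}{\B\mu}\leq\log m(\mu)$.

For the lower bound, let $\nu'$ have support $\{1,\dots,N\}$ and satisfy $\KL{\nu'}{\B\mu}<\log m(\mu)$. If the special birth distribution is $\nu'$, then \eqref{eq:plugin}, used with $u=w_h$, shows that almost surely
\[
\liminf_{h\to\infty}\KL{\hnu}{\B\mu}\geq\KL{\nu'}{\B\mu}.
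\]
This event does not involve the types. By Theorem~\ref{thm:general}(iii), it is also almost sure when the special birth distribution is $\nu$. Now $\KL{\delta_1}{\B\mu}=\log(m(\mu)/\mu(1))>\log m(\mu)$. Moving $\nu'$ along the segment from $\nu$ to $\delta_1$, we can therefore bring $\KL{\nu'}{\B\mu}$ as close to $\log m(\mu)$ as we wish.
\end{proof}

\section{Proofs in the case $I=H$}\label{s:equal}

Suppose that $I=H<\infty$ and $m(\mu)>1$. The walk $(S_n)$ is then centered. It is not identically zero, because $\EE[e^{-\ell(X_1)}]=m(\mu)$. Let
\[
S_h^*=\max_{0\leq n\leq h}S_n,\qquad\mathcal{T}_h=\{0\leq n\leq h:S_n\geq S_h^*-h^{1/4}\}.
\]
We need the following classical facts, the first of which is due to Stone \cite{Stone}.

\begin{lem}\label{lem:walk}
In this situation, $\limsup S_n/\sqrt{n}=\infty$ almost surely. Under (B), we also have $S_h^*\geq h^{1/3}$ for large $h$ almost surely, and $h^{-1}(\min\mathcal{T}_h,\max\mathcal{T}_h)$ converges in law to $(U,U)$, where $U$ has the arcsine law.
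\end{lem}

\begin{proof}
See Appendix~\ref{app:walk}.
\end{proof}

\subsection{The arcsine law}

Since $\Phi_\mu\geq L$, the next lemma shows that the best score at depth $h$ is close to $S_h^*$ or larger, even when $S_h$ is much smaller. This will force the Ugly Duckling to leave the spine near the time of the maximum.

\begin{lem}\label{lem:lower}
Assume (B), $I=H$ and $m(\mu)>1$. Almost surely, for large $h$,
\[
\max_{|u|=h}L(c(u))\geq S_h^*-C\log h.
\]
\end{lem}

\begin{proof}
Under $\GW$, the positions $V(u)=-L(c(u))$ form a supercritical branching random walk with bounded offspring and bounded steps. It satisfies $\EE_{\GW}\sum_{|u|=1}e^{-V(u)}=1$ and $\EE_{\GW}\sum_{|u|=1}V(u)e^{-V(u)}=H-I=0$. For such a walk, Hu and Shi \cite[Theorem~1.2]{HS} proved that $\min_{|u|=j}V(u)/\log j\to3/2$ in probability, conditionally on survival. In particular,
\[
\inf_{j\geq0}\GW\Big(\max_{|u|=j}L(c(u))\geq-C\log(j+2)\Big)>0.
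\]

Fix $h$. Call $n\in\{1,\dots,h\}$ good if there is a normal node $u$ with $|u|=h$, $R(u)=n$ and $L(b(u))\geq-C\log(h+2)$. These events are independent. Their probabilities are bounded below uniformly in $n$ and $h$, because $\PP(X_n\geq2)>0$. By the Borel-Cantelli lemma, if $C'$ is large enough, then for large $h$ every interval of $\lceil C'\log h\rceil$ integers in $\{1,\dots,h\}$ contains a good index. Choose a good $n$ within $\lceil C'\log h\rceil$ of a time at which $S_h^*$ is attained. The corresponding node satisfies $L(c(u))=S_n+L(b(u))$, and the result follows because $\ell$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded} when $I=H$ and $m(\mu)>1$]
\textbf{Step 1: consistency and limit law.}
Let $a=c(w_{R_h})$. By Lemma~\ref{lem:lower} and \eqref{eq:plugin}, almost surely, for large $h$,
\[
\Phi_\mu(c(\hu))\geq S_h^*-C\log h.
\]
On the other hand, \eqref{eq:concat} and \eqref{eq:J} give
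\[
\Phi_\mu(c(\hu))\leq S_{R_h}+\Lambda(a)+\Phi_\mu(b(\hu))-R_h\,\KL{\overline{a}}{\hnu}.
\]
With \eqref{eq:log}, we obtain
\begin{equation}\label{eq:key}
\big(S_h^*-S_{R_h}\big)+R_h\,\KL{\overline{a}}{\hnu}\leq C\log h.
\end{equation}
Both terms on the left are non-negative. The bound on the first one shows that $R_h\in\mathcal{T}_h$ for large $h$. By Lemma~\ref{lem:walk}, $R_h/h$ converges to the arcsine law. The same bound gives $S_{R_h}\geq h^{1/3}/2$, so $R_h\geq\eta h^{1/3}$ since the steps are bounded. Hence $\overline{a}\to\nu$, and the bound on the second term gives $\KL{\overline{a}}{\hnu}\to0$. By Pinsker's inequality, $\hnu\to\nu$ almost surely.

\medskip\noindent
\textbf{Step 2: optimality.}
Let $u_h$ be a spine estimator, and let $0\leq n<h$. By \eqref{eq:post}, $\PP(w_n=v\mid T_h)=W_h[v]/W_h$, so that
\[
\PP\big(R(u_h)>n,\ W_h[w_n]\leq h^{-2}W_h\big)\leq h^{-2}.
\]
By Lemma~\ref{lem:lr}(a) and Markov's inequality,
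\[
\PP\Big(W_h[w_n]>Nh^2(h+1)\max_{n\leq j\leq h}e^{S_j}\Big)\leq h^{-2}.
\]
We take a union bound over $n$, and we bound $W_h$ from below by Lemma~\ref{lem:lower}. With probability tending to $1$, every $n<R(u_h)$ then satisfies
\[
h^{-C}e^{S_h^*}\leq W_h\leq h^2W_h[w_n]\leq Nh^4(h+1)\max_{n\leq j\leq h}e^{S_j}.
\]
For large $h$, this implies $n\leq\max\mathcal{T}_h$. Hence $R(u_h)-R_h\leq1+\max\mathcal{T}_h-\min\mathcal{T}_h$ with probability tending to $1$. The right-hand side is $o(h)$ in probability by Lemma~\ref{lem:walk}.
\end{proof}

\subsection{The critical Kesten tree}

\begin{proof}[Proof of Theorem~\ref{thm:bounded} when $I=H$ and $m(\mu)\leq1$]
By \eqref{eq:drift}, $m(\mu)=1$ and $\nu=\B\mu$. Thus $\ell=0$ and $\Phi_\mu=\Lambda$. By \eqref{eq:concat} and \eqref{eq:log}, $h\,\KL{\hnu}{\nu}\leq C\log h$ for large $h$, which proves consistency.

Let $n=\lfloor th\rfloor$ and $j=h-n$. Here $W_h[v]$ is the number of descendants of $v$ at depth $h$, and \eqref{eq:post} gives
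\[
\sup_{u_h}\PP(R(u_h)>th)=\EE_{\GW}\Big[\max_{|v|=n}W_h[v]\Big],
\]
with $\max\emptyset=0$. Let $Z_i$ be the size of generation $i$, let $2\beta$ be the variance of $\mu$, and let $q_j(y)=\GW(Z_j>\beta jy)$. By the branching property, the expectation above equals
\begin{equation}\label{eq:int}
\int_0^\infty\beta j\,\EE_{\GW}\big[1-(1-q_j(y))^{Z_n}\big]\,dy.
\end{equation}
The theorems of Kolmogorov and Yaglom \cite[Section~I.9]{AN} state that $\beta j\,q_j(y)\to e^{-y}$ for every $y\geq0$. So $\GW(Z_n>0)\sim1/(\beta n)$. Moreover, given $Z_n>0$, the variable $q_j(y)Z_n$ converges in law to an exponential variable with mean $x(y)=te^{-y}/(1-t)$. The integrand in \eqref{eq:int} therefore tends to $\frac{1-t}{t}\cdot\frac{x(y)}{1+x(y)}$.

Since $\EE_{\GW}[Z_n]=1$, the integrand is at most $\beta j\,q_j(y)$. This function and its limit $e^{-y}$ both have integral $1$. By the generalized dominated convergence theorem, \eqref{eq:int} tends to
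\[
\frac{1-t}{t}\int_0^\infty\frac{x(y)}{1+x(y)}\,dy=\frac{1-t}{t}\log\frac{1}{1-t}.\qedhere
\]
\end{proof}

\subsection{Special birth distributions with a finite mean}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Let $r=R(\tu)$ and $a=c(w_r)$. Since $\max(1,K_h)\leq r\leq h$, the node $w_r$ takes part in the maximization. Hence $\Psi_h(\tu)\geq\Phi_{\tmu}(a)-\pen(a)$, and \eqref{eq:master} gives
\[
\KL{\overline{a}}{\tnu}\leq\frac{\pen(c(w_r))+e_r}{r}.
\]
As $H<\infty$, the right-hand side tends to $0$ when $r\to\infty$, by Lemma~\ref{lem:uniform}. By Pinsker's inequality and the law of large numbers, it is thus enough to show that $R(\tu)\to\infty$.

If $m(\mu)\leq1$, all the grafted trees are finite, so $R(\tu)\geq K_h\to\infty$.

If $m(\mu)>1$, some grafted tree is infinite, so $(K_h)$ is bounded. For every fixed $n>\sup_hK_h$, the node $w_n$ takes part in the maximization as soon as $h\geq n$. By \eqref{eq:upper},
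\[
\liminf_{h\to\infty}\Psi_h(\tu)\geq\Phi_\mu(c(w_n))-\pen(c(w_n))\geq S_n-3\sqrt{X_1+\dots+X_n}.
\]
Since $m(\nu)<\infty$, the square root is $O(\sqrt{n})$. Lemma~\ref{lem:walk} now shows that $\Psi_h(\tu)\to\infty$. But \eqref{eq:master} and \eqref{eq:upper} give $\Psi_h(\tu)\leq\Phi_\mu(c(w_r))+e_r$. This bound is finite and depends on $h$ only through $r$. Therefore $r\to\infty$.
\end{proof}

\subsection{Special birth distributions with an infinite mean}

The previous proof works because learning $\nu$ from $n$ special nodes costs only $O(\sqrt{n})$ in log-likelihood. We now build a family for which this cost exceeds the fluctuations of $S_n$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Step 1: the family.}
Fix $\alpha\in(1+\gamma,2)$, and let $(p_j)_{j\geq1}$ be the probability distribution proportional to $j^{-\alpha}$. Split the positive integers into the blocks $\{2j-1,2j\}$. For $k$ in block $j$, set
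\[
\mu(k)=\frac{3^{3/4}p_j}{4k}.
\]
These numbers add up to at most $3^{3/4}\cdot3/8<1$, and we put the remaining mass at $0$. Then $m(\mu)=3^{3/4}/2>1$.

For $\theta\in\{0,1\}^{\{1,2,\dots\}}$, call $2j-\theta_j$ the heavy value of block $j$, and call the other one the light value. Let $f_\theta(k)=3^{1/4}k$ if $k$ is heavy, and $f_\theta(k)=3^{-3/4}k$ otherwise. Then $\nu_\theta=f_\theta\mu$ gives mass $3p_j/4$ to the heavy value of block $j$ and $p_j/4$ to the light one. So $\nu_\theta$ is a probability distribution with a finite moment of order $\gamma$, and
\[
I-H=\frac{3}{4}\cdot\frac{\log3}{4}-\frac{1}{4}\cdot\frac{3\log3}{4}=0.
\]

\medskip\noindent
\textbf{Step 2: the mixture is absolutely continuous.}
Let $\rho$ be the law of $f_\theta$ when the $\theta_j$ are independent fair bits. Condition on the true $\theta$, and define $S_n$ with $f_\theta$. Let $D_{j,n}$ be the number of heavy values minus the number of light values among those of $X_1,\dots,X_n$ that fall in block $j$. Flipping $\theta_j$ multiplies $\prod_{i\leq n}f_\theta(X_i)$ by $3^{-D_{j,n}}$. Hence
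\[
g(w_n)=e^{S_n}\,\Pi_n,\qquad\Pi_n=\prod_{j\geq1}\frac{1+3^{-D_{j,n}}}{2}.
\]

Given the blocks in which $X_1,\dots,X_n$ fall, the $D_{j,n}$ are independent. Each is a sum of independent signs, equal to $+1$ with probability $3/4$. For such a sum $D$, the process $3^{-D}$ is a martingale in the number of terms, so $\sqrt{(1+3^{-D})/2}$ is a supermartingale. Its mean is $1$ when there is no term. When there is at least one term, its mean is at most
\[
q=\frac{3}{4}\sqrt{\frac{2}{3}}+\frac{1}{4}\sqrt{2}<1.
\]

Fix $\beta\in(1/2,1/\alpha)$. Let $E_n$ be the event that every block $j\leq n^\beta$ contains one of $X_1,\dots,X_n$. Then
\[
\PP(E_n^c)\leq n^\beta\exp(-\eta n^{1-\alpha\beta}),\qquad\EE\big[\sqrt{\Pi_n}\,\mathbf{1}_{E_n}\big]\leq q^{\lfloor n^\beta\rfloor}.
\]
By Markov's inequality and the Borel-Cantelli lemma, $\Pi_n\leq n^4q^{2\lfloor n^\beta\rfloor}$ for large $n$, almost surely. The walk $(S_n)$ is centered with bounded steps, so $S_n=o(n^\beta)$. Since $\EE[X_1^\gamma]<\infty$, we also have $X_n\leq n^{1/\gamma}$ for large $n$. It follows that $\sum_nX_n\,g(w_n)<\infty$ almost surely. By Lemma~\ref{lem:lr}(b), the law $\mathbf{Q}$ of $T$ under the prior $\rho$ is absolutely continuous with respect to $\GW$.

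\medskip\noindent
\textbf{Step 3: conclusion.}
For $i\in\{0,1\}$, let $\mathbf{Q}_i$ be the law of $T$ given $\theta_1=i$. Then $\mathbf{Q}_i\leq2\mathbf{Q}$. By Lemma~\ref{lem:lr}(c), applied to the two conditioned priors, $\mathbf{Q}_0$ and $\mathbf{Q}_1$ are equivalent. Suppose that a sequence of estimators converges in probability to $\nu_\theta(1)$ for every $\theta$. By dominated convergence, it converges in probability to $p_1/4$ under $\mathbf{Q}_0$ and to $3p_1/4$ under $\mathbf{Q}_1$. This contradicts their equivalence.
\end{proof}

When $m(\mu)<\infty$ and $H=\infty$, Jensen's inequality forces $I=\infty$. In this case, the very large families along the spine are enough to locate it.

\begin{prop}\label{prop:burst}
Assume that $m(\mu)<\infty$ and $H=\infty$. Let $u_h$ maximize $|u|^{-1}\log k_{u^-}$ over $1\leq|u|\leq h$, where $u^-$ is the parent of $u$. Then $\|\overline{c(u_h)}-\nu\|_1\to0$ almost surely.
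\end{prop}

\begin{proof}
Let $B_h$ be the value of the maximum. Since $H=\infty$, we have $\limsup n^{-1}\log X_n=\infty$. So $B_h\to\infty$, and hence $|u_h|\to\infty$.

Let $Z_{r,j}$ be the number of normal nodes $u$ with $R(u)=r$ and $|u|=r+j$. Its mean given $X_r$ is $(X_r-1)m(\mu)^j$. So the sum $\Gamma'$ of the ratios $Z_{r,j}/(r^2X_r(1+m(\mu))^j)$, over $r\geq1$ and $j\geq0$, is almost surely finite.

Take $r=R(u_h)$ and $j=|u_h|-r$. If $j\geq1$, then $u_h$ and all its siblings are counted in $Z_{r,j}$. As $\log X_r\leq rB_h$, we get
\[
(r+j)B_h\leq\log Z_{r,j}\leq\log\Gamma'+2\log r+rB_h+j\log(1+m(\mu)).
\]
Thus $j=O(\log|u_h|)$. All but $O(\log|u_h|)$ ancestors of $u_h$ are therefore special, and the law of large numbers concludes the proof.
\end{proof}

\section{Asymptotic test for Kesten's tree}\label{s:test}

Assume (B) and $m(\mu)<1$, so that $I>H$ by \eqref{eq:drift}. The tree $T$ is Kesten's tree if and only if $f(k)/k$ is constant on $\{1,\dots,N\}$. To test this hypothesis, set
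\[
\widehat{\omega}_k=\Big(\frac{1}{\hnu(k)}+\frac{h}{M_h\,\hmu^\star(k)}\Big)^{-1},\qquad Q_h=h\min_{x\in\mathbb{R}}\sum_{k=1}^N\widehat{\omega}_k\Big(\log\frac{\hf(k)}{k}-x\Big)^2.
\]

\begin{cor}
If $\nu=\B\mu$, then $Q_h$ converges in law to $\chi^2(N-1)$. Otherwise, $Q_h\to\infty$ almost surely.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:bounded} and Lemma~\ref{lem:normal}, $\widehat{\omega}_k$ tends to $\omega_k=(1/\nu(k)+\kappa/\mu(k))^{-1}$. If $f(k)/k$ is not constant, $Q_h/h$ therefore has a positive limit.

If $f(k)/k$ is constant, $Q_h$ depends on $\sqrt{h}\,(\log\hf-\log f)$ only through the differences of its coordinates. By Theorem~\ref{thm:bounded}(i), these converge in law to the differences of independent variables with laws $\mathcal{N}(0,1/\omega_k)$. The limit of $Q_h$ is then the squared norm of the projection of a standard Gaussian vector of $\mathbb{R}^N$ on a hyperplane.
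\end{proof}

For $N=2$, the simulations of \cite[Section~7.2]{AH} concern the normalized parameter $\phi=f(1)/(f(1)+f(2))$. Theorem~\ref{thm:bounded}(i) and the delta method prove the central limit theorem conjectured there, with asymptotic variance
\[
\phi^2(1-\phi)^2\Big(\frac{1}{\nu(1)}+\frac{1}{\nu(2)}+\frac{\kappa}{\mu(1)}+\frac{\kappa}{\mu(2)}\Big).
\]
For Kesten's tree with $\mu=(0.55,0.2,0.25)$, the example used in \cite{AH}, this variance is approximately $0.4286$. The regression formula fitted to simulations in that paper gives $0.4281$.

\appendix

\section{Proofs of intermediate lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

For $1\leq j\leq\infty$, let $Y_{n,j}$ be the number of normal nodes $u$ with $R(u)=n$ and $|u|<n+j$. For fixed $j$, these variables are i.i.d.\ in $n$, with mean $(m(\nu)-1)\sum_{0\leq i<j}m(\mu)^i$. For finite $j$,
\begin{equation}\label{eq:sandwich}
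\sum_{n\leq h-j}Y_{n,j}\leq M_h\leq\sum_{n\leq h}Y_{n,\infty}.
\end{equation}
Applying the law of large numbers and letting $j\to\infty$, we get $M_h/h\to1/\kappa\in(0,\infty]$.

If $\kappa=0$, this already gives $(h-K_h)/M_h\to0$. If $\kappa>0$, then $Y_{1,\infty}$ is integrable, so $\max_{n\leq h}Y_{n,\infty}=o(h)$. When $K_h<h$, the grafted tree of some sibling of $w_{K_h+1}$ reaches depth $h$. Hence $h-K_h\leq Y_{K_h+1,\infty}=o(h)$.

Let $\mu^{(j)}$ be the empirical distribution of $\xi_1,\dots,\xi_j$. The Dvoretzky-Kiefer-Wolfowitz inequality gives
\begin{equation}\label{eq:dkw}
\PP\big(\|\mu^{(j)}-\mu\|_\infty>x\big)\leq2e^{-jx^2/2}.
\end{equation}
With $x=j^{-1/3}$, the Borel-Cantelli lemma yields the bound on $\mu_h^\circ=\mu^{(M_h)}$.

Now assume (B), and note that $\|\hmu-\mu_h^\circ\|_\infty\leq h/M_h$. Let $m(\mu)\geq1$ and $A=\max(1,2/\ee)$. Choose $j$ such that $\EE[Y_{1,j}]>2A$. The variables $Y_{n,j}$ are bounded, so \eqref{eq:sandwich} and Hoeffding's inequality give $\PP(M_h\leq Ah)\leq Ce^{-\eta h}$. Summing \eqref{eq:dkw} with $x=\ee/2$ over all sample sizes larger than $h$ then proves the exponential bound.

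If $m(\mu)>1$, some grafted tree is infinite. By the Kesten-Stigum theorem \cite{LPP}, $\liminf M_h/m(\mu)^h>0$. Hence $h\|\hmu-\mu\|_\infty\leq h^2/M_h+hM_h^{-1/3}\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:walk}}\label{app:walk}

The law of $\ell(X_1)$ has a positive atom and a negative atom. It is therefore a mixture, with weights $p$ and $1-p$ in $(0,1)$, of the centered law on these two atoms and of another centered law. So we may write $S_n=S'_{B_n}+S''_{n-B_n}$, where $S'$ and $S''$ are the corresponding walks, $(B_n)$ counts the successes in Bernoulli trials with parameter $p$, and the three processes are independent.

A centered random walk is non-negative infinitely often. Given $S''$ and $(B_n)$, we can thus choose $n_i\to\infty$ with $S''_{n_i-B_{n_i}}\geq0$, and we have $B_{n_i}\sim pn_i$. The central limit theorem and Kolmogorov's zero-one law, applied to $S'$, give $\limsup_iS'_{B_{n_i}}/\sqrt{n_i}=\infty$. This proves the first claim.

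Assume (B). Let $A=\max_{1\leq k\leq N}|\ell(k)|$, and let $\sigma^2>0$ be the variance of the steps. For $x\geq0$, let $\tau$ be the exit time of the walk from $[-\sqrt{h},x]$. Optional stopping gives
\[
\PP(S_\tau<-\sqrt{h})\leq\frac{x+A}{\sqrt{h}},\qquad\sigma^2\EE[\tau]=\EE[S_\tau^2]\leq(x+A)(\sqrt{h}+A).
\]
If $S_h^*\leq x$, then $S_\tau<-\sqrt{h}$ or $\tau>h$. Therefore $\PP(S_h^*\leq x)\leq C(1+x)/\sqrt{h}$. We take $h=2^i$ and $x=2^{(i+1)/3}$. The Borel-Cantelli lemma and the monotonicity of $S_h^*$ give the second claim.

By Donsker's theorem and Skorokhod's representation, we may assume that $(S_{\lfloor th\rfloor}/(\sigma\sqrt{h}))_{0\leq t\leq1}$ converges uniformly to a Brownian motion. The latter attains its maximum at a unique time $U$, which has the arcsine law. Since $h^{1/4}=o(\sqrt{h})$, we get $\max_{n\in\mathcal{T}_h}|n/h-U|\to0$, which is the last claim. \qed

\end{document}
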